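\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The critical Lazer--McKenna conjecture in general domains]
{The Lazer--McKenna conjecture in general domains for problems involving critical Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ambrosetti--Prodi type problem
\[
-\Delta u=g(u)-t\varphi_1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is an arbitrary smooth bounded domain and $\varphi_1>0$ is its first Dirichlet eigenfunction, with eigenvalue $\lambda_1$. Let $p=\frac{N+2}{N-2}$. We prove that there are infinitely many solutions for every $t>0$ if $g(u)=|u|^p$ or $g(u)=u_+^p$ and $N\ge3$, and also if $g(u)=\lambda u+u_+^p$, $\lambda<\lambda_1$ and $N=3,4,5$. This proves the Lazer--McKenna conjecture for these nonlinearities, in the strong form which Wei and Yan obtained in symmetric domains. We penalize the critical term outside a collar of $\partial\Omega$, use the topology of the collar to find critical points just above the $k$-th compactness threshold, and remove the penalization by estimates which are uniform in $k$.
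\end{abstract}

\maketitle

\section{Introduction and Main Result}

This paper is concerned with the problem
\[
\left\{\begin{aligned}
&-\Delta u=g(u)-t\varphi_1-h&&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega,
\end{aligned}\right.\tag{$P_t$}
\]
where $\Omega\subset\R^N$ is a smooth bounded domain, $h\in L^\infty(\Omega)$, $t>0$, and $\varphi_1>0$ is an eigenfunction for the first Dirichlet eigenvalue $\lambda_1$ of $-\Delta$. After \cite{ap}, such a problem is said to be of Ambrosetti--Prodi type when
\[
\lim_{s\to-\infty}\frac{g(s)}s<\lambda_1<\lim_{s\to+\infty}\frac{g(s)}s .
\]
The Lazer--McKenna conjecture \cite{lm} predicts that, if the second limit is $+\infty$ and $g$ does not grow too fast, the number of solutions is unbounded as $t\to+\infty$. Dancer and Yan \cite{dy1,dy2} proved it for $g(u)=|u|^p$ and for $g(u)=\lambda u+u_+^p$ with subcritical $p$. Del Pino and Mu\~noz \cite{dm} proved it for $g(u)=e^u$ in the plane.

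From now on $N\ge3$, $p=\frac{N+2}{N-2}$ and $2^*=p+1$. At this exponent the known results depend on the dimension and on the domain. For $g(u)=\lambda u+u_+^p$ with $0<\lambda<\lambda_1$, a second solution was found in high dimensions by de Figueiredo and Yang \cite{fy} and by Calanchi and Ruf \cite{cr}. For this $g$, the conjecture was proved by Li, Yan and Yang \cite{lyy1,lyy2} when $N\ge7$ and by Wei and Yan \cite{wy1} when $N\ge6$. These results rest on the fact that the term $\lambda u$ pushes the energy of a concentrated bubble below the compactness threshold. If $N\le5$, or if this term is absent, the negative solution of $(P_t)$ has the opposite effect and prevails.

In that situation the conjecture has been proved, as far as we know, only under symmetry assumptions. Dancer and Yan \cite{dy3} treated $|u|^p$ in partially symmetric domains. Wei and Yan \cite{wy2} found that in certain symmetric domains a critical problem $(P_t)$ has infinitely many solutions for a \emph{fixed} value of $t$, a statement which they call the stronger Lazer--McKenna conjecture.

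Here we prove this stronger statement with no condition on the symmetry, the geometry or the topology of $\Omega$. We take
\[
g(s)=s_+^p+\lambda s+g_0(s)
\]
and assume:

\noindent$(g_1)$ $\lambda<\lambda_1$ if $N=3,4,5$, and $\lambda=0$ if $N\ge6$;

\noindent$(g_2)$ $g_0$ is locally Lipschitz and nonincreasing on $\R$, and $g_0=0$ on $[0,\infty)$.

\noindent By a solution we mean a weak solution in $H_0^1(\Omega)\cap L^\infty(\Omega)$.

\begin{theorem}\label{t1}
Assume $(g_1)$, $(g_2)$ and $h=0$. For every $t>0$, problem $(P_t)$ has a negative solution $\underline u$ and infinitely many distinct solutions $u_n\ge\underline u$. Moreover, as $n\to\infty$,

\noindent(i) $\max_\Omega u_n\to+\infty$;

\noindent(ii) $u_n\to\underline u$ in $C^1_{\rm loc}(\Omega)$, so that the sets $\{u_n>0\}$ approach $\partial\Omega$.
\end{theorem}

For a general forcing term we need $t$ to be large.

\begin{theorem}\label{t2}
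Assume $(g_1)$, $(g_2)$ and $h\in L^\infty(\Omega)$. There is $t_0$ such that the conclusions of Theorem \ref{t1} hold for every $t\ge t_0$.
\end{theorem}

\begin{remark}
The choice $\lambda=0$, $g_0(s)=(-s)_+^p$ gives $g(s)=|s|^p$ in every dimension $N\ge3$. The choice $g_0=0$, together with \cite{wy1}, shows that the Lazer--McKenna conjecture holds for $\lambda u+u_+^p$, $0<\lambda<\lambda_1$, in all dimensions $N\ge3$. We prove nothing new for $N\ge6$ and $\lambda\ne0$, nor for supercritical exponents.
\end{remark}

Our starting point is the scheme used by He, Li and Peng \cite{hlp} for critical Kirchhoff equations. They switch off the nonlinearity outside a prescribed set, following del Pino and Felmer \cite{pf}. They compare test functions with the exact compactness threshold, and detect the topology of the concentration set by barycenters, following Benci and Cerami \cite{bce}. Finally they show that the solutions do not feel the modification. Our equation has no small parameter. We apply the scheme at the $k$-th threshold, and $1/k$ takes the place of that parameter.

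We now sketch the proof. Let $\psi=-\underline u$, $w=u+\psi$, $L=-\Delta-\lambda$ and $\|w\|^2=\int_\Omega(|\nabla w|^2-\lambda w^2)$. Put
\[
R(x,w)=\int_0^{w_+}\bigl(g_0(-\psi(x))-g_0(s-\psi(x))\bigr)\,ds,\qquad R'=\partial_wR .
\]
For $w\ge0$, problem $(P_t)$ becomes
\[
Lw+R'(x,w)=(w-\psi)_+^p,\qquad w\in H_0^1(\Omega).\tag{$\hat P$}
\]
Let $d(x)=\dist(x,\partial\Omega)$, and let $\chi$ be the characteristic function of a thin collar $\Lambda=\{x\in\Omega:d(x)<d_1\}$. We use the modified functionals
\begin{equation}\label{J}
J_j(w)=\frac12\|w\|^2+\int_\Omega R(x,w)-\frac1{2^*}\int_\Omega\chi\,(w-j\psi)_+^{2^*},\qquad j=1,2,
\end{equation}
and we set
\[
\ell=J_2-J_1\ge0,\qquad J^\tau=J_1+\tau\ell\quad(0\le\tau\le\tfrac14).
\]
A critical point of $J_1$ with $w\le\psi$ outside $\Lambda$ solves $(\hat P)$.

Compactness is lost in multiples of $c_*=\frac1NS^{N/2}$, where $S$ is the Sobolev constant. Even if $\Omega$ is contractible, $\Lambda$ retracts on the closed manifold $\partial\Omega$. We sweep out $\partial\Omega$ by curves and place $k$ bubbles along each curve, at a depth of order $1/k$. A mod $2$ degree then gives a Palais--Smale sequence at a level in $(kc_*,kc_*+Ck^{1-N}]$. The functional $\ell$ serves to confine the deformation to a region where the penalization is inactive.

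Several further ideas are borrowed. The use of many interacting bubbles, and the convexity argument in Lemma \ref{upper}, come from Bahri and Coron \cite{bco}; see also \cite{bb}. The binary tree configurations of Section 4 are those of Gromov's Borsuk--Ulam theorem \cite{g,me}. Comparing $J_1$ with $J_2$ is in the spirit of Struwe's monotonicity method \cite{s2}. Lemma \ref{simple} adapts Schoen's analysis of isolated simple blow-up points, as presented in \cite{lz}.

The main new points are two. First, the penalization is used to create topology which the domain does not have. Second, it is removed by estimates which allow the number of bubbles to tend to infinity, and which determine the energy modulo $c_*$ accurately enough to treat every $t$.

Section 2 contains the threshold estimate and other preliminary facts. Section 3 studies solutions of the modified problems for which $\ell$ is small. Section 4 contains the topological argument and the proofs of the theorems.

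\section{Preliminaries}

We write $|\cdot|_s$ for the $L^s$ norm and $\nu$ for the outer normal. The notation $a\asymp b$ means $cb\le a\le Cb$. Functions in $H_0^1$ are extended by zero.

Since $\lambda<\lambda_1$, the operator $L$ satisfies the maximum principle. Its Green function $G$ and its Poisson kernel $P$ satisfy (see \cite{wi,z})
\begin{equation}\label{green}
\begin{gathered}
G(x,y)\asymp|x-y|^{2-N}\min\Bigl\{1,\frac{d(x)d(y)}{|x-y|^2}\Bigr\},\qquad
P(y,\xi)\asymp\frac{d(y)}{|y-\xi|^N},\\
|\nabla_xG(x,y)|\le C|x-y|^{1-N}\min\Bigl\{1,\frac{d(y)}{|x-y|}\Bigr\}.
\end{gathered}
\end{equation}
We write $Gf=\int_\Omega G(\cdot,y)f(y)\,dy$. With $q=1+\frac1N$, it follows that
\begin{equation}\label{Lq}
G(x,y)\le Cd(y)|x-y|^{1-N},\qquad |Gf|_q\le C\int_\Omega d\,|f| .
\end{equation}

Fix $\gamma=1.98$. Let $\Gamma_0(s)=c_Ns^{2-N}$ be the fundamental solution of $-\Delta$. There is a radial fundamental solution $\Gamma$ of $L$ such that, for $s\le\operatorname{diam}\Omega$,
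\begin{equation}\label{gamma}
|\Gamma(s)-\Gamma_0(s)|+s|\Gamma'(s)-\Gamma_0'(s)|\le C|\lambda|s^{2-N+\gamma}.
\end{equation}
This follows from the series for Bessel functions; for $N=3$ we take $\cos(\sqrt\lambda s)/(4\pi s)$. By the maximum principle and interior estimates, $H(x,y)=G(x,y)-\Gamma(|x-y|)$ satisfies
\begin{equation}\label{H}
|H(x,y)|+d(x)|\nabla_xH(x,y)|\le Cd(y)^{2-N}.
\end{equation}

By \cite{cgs}, the nontrivial nonnegative solutions of $-\Delta U=U^p$ in $\R^N$ are the bubbles
\[
U_{a,\mu}(x)=\Bigl(\frac{\sqrt{N(N-2)}\,\mu}{\mu^2+|x-a|^2}\Bigr)^{\frac{N-2}2},
\qquad \int|\nabla U_{a,\mu}|^2=\int U_{a,\mu}^{2^*}=S^{N/2}.
\]
We use two forms of their stability. The first is the inequality of Bianchi and Egnell \cite{be},
\begin{equation}\label{BE}
|\nabla V|_2^2-S|V|_{2^*}^2\ge c\inf_{\alpha,a,\mu}|\nabla(V-\alpha U_{a,\mu})|_2^2,\qquad V\in D^{1,2}(\R^N).
\end{equation}
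The second follows from nondegeneracy (see \cite{be,cfm}). If $V\ge0$ is sufficiently close in $D^{1,2}$ to the set of bubbles, its distance from that set is at most $C|\Delta V+V^p|_{2N/(N+2)}$. Consequently
\begin{equation}\label{loj}
\Bigl|\frac12\int|\nabla V|^2-\frac1{2^*}\int V^{2^*}-c_*\Bigr|\le C|\Delta V+V^p|^2_{2N/(N+2)}.
\end{equation}

Given a scale $\mu$, we always write $m=\mu^{(N-2)/2}$. Comparing a number $d>0$ with $m^{1/(N-1)}$, we see that
\begin{equation}\label{amgm}
dm+m^2d^{2-N}\ge m^{\frac N{N-1}}=\mu^{\gamma_N},\qquad\gamma_N=\frac{N(N-2)}{2(N-1)} .
\end{equation}
The values $\gamma_3=\frac34$, $\gamma_4=\frac43$, $\gamma_5=\frac{15}8$ are less than $\gamma$. This is why $\lambda\neq0$ is allowed for $N\le5$.

\begin{lemma}\label{back}
If $h=0$ and $t>0$, or if $t$ is large, then $(P_t)$ has a solution $\underline u=-\psi$ with $\psi\in C^1(\overline\Omega)$ and $\psi\asymp d$.
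\end{lemma}

\begin{proof}
We must solve $L\psi+g_0(-\psi)=t\varphi_1+h$. Large multiples of $G1$ are supersolutions. If $h=0$, small multiples of $\varphi_1$ are subsolutions.

In general, let $C'=|h|_\infty+|L\varphi_1+g_0(-\varphi_1)|_\infty$. As $t\to\infty$, we have $(C'-t\varphi_1)_+\to0$ in $L^{2N}$. Hence, for large $t$, the function $\varphi_1-G((C'-t\varphi_1)_+)$ lies between $\varphi_1/2$ and $\varphi_1$, and it is a subsolution. In both cases there is a solution between the subsolution and the supersolution.
\end{proof}

From now on $t$ and $\psi$ are fixed. By $(g_2)$,
\begin{equation}\label{R}
0\le R'(x,w)\le C\min\{w_+,1\},\qquad 0\le R(x,w)\le wR'(x,w)\le Cw_+^q .
\end{equation}
For a critical point $w$ of $J^\tau$ we put
\begin{equation}\label{notation}
\begin{gathered}
u_j=w-j\psi,\quad u=u_1,\quad f_1=(1-\tau)\chi(u_1)_+^p,\quad f_2=\tau\chi(u_2)_+^p,\\
f=f_1+f_2,\qquad F=\frac1{2^*}(f_1u_1+f_2u_2),\qquad\sigma=\int_\Omega d\,f .
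\end{gathered}
\end{equation}
Thus $Lw+R'(x,w)=f$. Testing with the negative part shows that $w\ge0$. By the Brezis--Kato argument, $w\in W^{2,s}(\Omega)$ for all $s<\infty$. Also $w\le Gf$.

\begin{lemma}\label{basic}
If $d_1$ is small, every critical point $w$ of $J^\tau$ satisfies $\sigma\le C\ell(w)$ and
\begin{equation}\label{nehari}
J^\tau(w)=\frac{2^*}N\int_\Omega F+\frac12\int_\Omega(f_1+2f_2)\psi+O(\sigma^q).
\end{equation}
\end{lemma}

\begin{proof}
Where $u\ge\psi$, we have $u^{2^*}-(u-\psi)^{2^*}\ge\psi u^p$. So this set contributes at most $C\ell(w)$ to $\sigma$. Elsewhere $d\,f\le Cd_1^pw$, and $\int w\le C\sigma$ by \eqref{Lq}. The constants do not depend on $d_1$, so the second contribution can be absorbed. For \eqref{nehari}, subtract $\frac12\langle(J^\tau)'(w),w\rangle=0$ and use \eqref{Lq} and \eqref{R}.
\end{proof}

We fix such a $d_1$, so small that the nearest point projection on $\partial\Omega$ is smooth on $\{d<2d_1\}$.

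\begin{lemma}\label{PS}
Suppose that $\tau_n\to\tau$, $J_1(w_n)\to c$, $\ell(w_n)$ is bounded and $(J^{\tau_n})'(w_n)\to0$. Then a subsequence converges weakly to a critical point $w$ of $J^\tau$. Moreover $\ell(w_n)\to\ell(w)$, and $c=J_1(w)+jc_*$ for some integer $j\ge0$.
\end{lemma}

\begin{proof}
The sequence is bounded, since $J^\tau(v)-\frac1{2^*}\langle(J^\tau)'(v),v\rangle\ge\frac1N\|v\|^2-C\|v\|$. Let
\[
J_\infty(v)=\frac12\int|\nabla v|^2-\frac1{2^*}\int\chi v_+^{2^*}.
\]
The functionals $\ell$ and $J_1-J_\infty$ have subcritical growth, so they are weakly sequentially continuous and have compact derivatives. Hence the weak limit $w$ is critical for $J^\tau$. By the Brezis--Lieb lemma, $w_n-w$ is a weakly null Palais--Smale sequence of $J_\infty$ at the level $c-J_1(w)$.

Struwe's rescaling procedure \cite{s1} writes this level as a finite sum of energies of nontrivial $D^{1,2}$ solutions of the limit problems. Under rescaling, $\Omega$ and $\Lambda$ converge to $\R^N$, to a half-space or to the empty set, and their boundaries either coincide or separate. So the limit problems are:
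\begin{itemize}
\item $-\Delta U=U_+^p$ in $\R^N$, whose nontrivial solutions have energy $c_*$;
\item the same equation in a half-space with zero boundary values, which has no nontrivial solution \cite{el};
\item $\Delta U=0$ in $\R^N$, which has none;
\item $-\Delta U=1_{\{x_N>0\}}U_+^p$ in $\R^N$, up to a rigid motion.
\end{itemize}
In the last case a nontrivial solution would be positive, while multiplication by $\partial_NU$ gives $\int_{\{x_N=0\}}U^{2^*}=0$. So only the first problem contributes.
\end{proof}

We now construct the test functions. Triangulate $\partial\Omega$ smoothly, send the vertices to points of $\R^{N-2}$ in general position, and extend affinely on each simplex. This gives a continuous map
\[
\pi:\partial\Omega\to\R^{N-2}
\]
of rank $N-2$ on each simplex of dimension $N-1$. A fibre of $\pi$ meets each such simplex in at most one segment. Hence, for large $k$, every fibre can be divided into at most $k/2$ sets of diameter at most $C/k$.

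Let $A\ge1$ and $s_*>1$ be constants, and put $\rho=A/k$ and $\mu_k=\rho^{2(N-1)/(N-2)}$. For $\xi\in(\partial\Omega)^k$, $s\in[0,s_*]^k$ and $0<\mu\le\mu_k$, define
\[
a_i=\xi_i-2\rho\,\nu(\xi_i),\qquad\phi_i=G\bigl(U_{a_i,\mu}^p1_{B_\rho(a_i)}\bigr),\qquad w_{\xi,s,\mu}=\sum_{i=1}^ks_i\phi_i .
\]

\begin{lemma}\label{upper}
There are $A$, $s_*$ and $C_0$ such that the following holds for large $k$, with
\[
\theta_k=C_0k^{1-N}.
\]
(i) $J_2(w_{\xi,s,\mu})\le kc_*+\theta_k$, and $\limsup_{\mu\to0}\sup_{\xi,s}J_2(w_{\xi,s,\mu})\le kc_*$.

\noindent(ii) $J_2(w_{\xi,s,\mu})\le kc_*$ if two of the $\xi_i$ coincide, or if some $s_i\in\{0,s_*\}$.

\noindent(iii) $J_2(w_{\xi,s,\mu_k})\le kc_*$ if $\pi(\xi_1)=\dots=\pi(\xi_k)$.
\end{lemma}

\begin{proof}
The constants below do not depend on $A$, provided that $k$ is large. Write $U_i=U_{a_i,\mu}$ and $w=w_{\xi,s,\mu}$; we may assume $s\ne0$. By \eqref{green}, \eqref{gamma} and \eqref{H}, in $B_\rho(a_i)$ we have
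\[
\phi_i\asymp U_i,\qquad|U_i-\phi_i|\le Cm\rho^{2-N}+C|\lambda|m(\mu+|x-a_i|)^{2-N+\gamma}.
\]
Put $Q_i=L\phi_i/\phi_i$, which is supported in $B_\rho(a_i)\subset\Lambda$. There $Q_i\asymp U_i^{p-1}$ and $Q_i^{N/2}\le U_i^{2^*}+CU_i^p|U_i-\phi_i|$.

For $Q\ge0$ define
\[
\Phi(x,Q)=\sup_{v\ge0}\Bigl(\frac12Qv^2-\frac1{2^*}(v-2\psi(x))_+^{2^*}\Bigr).
\]
This function is convex in $Q$. At a maximum point, $v-2\psi\le\max\{2\psi,(2Q)^{1/(p-1)}\}$. Therefore
\[
\frac1NQ^{N/2}\le\Phi(x,Q)\le\frac1NQ^{N/2}+C\psi Q^{\frac{N+2}4}+C\psi^2Q,
\]
and
\[
\int\Phi(x,Q_i)\le c_*+C\Bigl(m^2\rho^{2-N}+|\lambda|\mu^\gamma+\rho m+\rho^2\int_{B_\rho(a_i)}U_i^{p-1}\Bigr).
\]
The bracket tends to zero with $\mu$. Since $m\le\rho^{N-1}$, $\mu^{\gamma_N}\le\rho^N$ and $U_i^{p-1}\le U_i^p/\rho+\rho^{p-1}$, we also have
\begin{equation}\label{one}
\int\Phi(x,Q_i)\le c_*+C\rho^N .
\end{equation}
By \eqref{Lq} and \eqref{R}, $\int R(x,w)\le C(s_*k\rho m)^q\le k\rho^N$ for large $k$.

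Let $\vartheta_i=s_i\phi_i/w$ and $Q=\sum\vartheta_iQ_i$. Then $\sum\vartheta_i=1$ and $Lw=Qw$, so
\begin{equation}\label{convex}
\begin{aligned}
J_2(w)-\int R(x,w)&=\int\Bigl(\frac12Qw^2-\frac\chi{2^*}(w-2\psi)_+^{2^*}\Bigr)\\
&\le\int\Phi(x,Q)\le\sum_i\int\vartheta_i\Phi(x,Q_i).
\end{aligned}
\end{equation}
This proves (i).

If two points coincide or a weight vanishes, the last sum is at most $(k-1)(c_*+C\rho^N)$. If $s_i=s_*$, then $w\ge cs_*/m$ and $Q\le C\mu^{-2}$ in $B_\mu(a_i)$. For a large fixed $s_*$, this ball contributes less than $-c_*$ to the first integral on the right of \eqref{convex}. As $k\rho^N\to0$, (ii) follows.

In case (iii) we can form at least $k/4$ disjoint pairs $(i,j)$ with $|a_i-a_j|\le C/k$. Order each pair so that $s_i\le s_j$. For large $A$, in $B_\mu(a_i)$ we have
\[
1-\vartheta_i\ge\frac{\phi_j}{\phi_i+\phi_j}\ge cm^2k^{N-2}=cA^{N-2}\rho^N .
\]
Moreover $\int_{B_\mu(a_i)}\Phi(x,Q_i)\ge c$. By \eqref{one} and \eqref{convex},
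\[
J_2(w)\le kc_*+(C-cA^{N-2})k\rho^N,
\]
and we fix $A$ large.
\end{proof}

\section{Concentration of solutions to the modified problem}

This section proves the following result.

\begin{proposition}\label{main}
Let $k\to\infty$ along a sequence. Let $w=w_k$ be a critical point of $J^\tau$, where $\tau=\tau_k\in[0,\frac14]$, such that
\[
J_1(w)\le kc_*+\theta_k,\qquad\ell(w)\le15\theta_k .
\]
(i) We have $w\to0$ in $C^1_{\rm loc}(\Omega)$. In particular, $w<\psi$ in $\Omega\setminus\Lambda$ for large $k$.

\noindent(ii) There are integers $j_k\ge0$ such that
\[
j_kc_*+\tfrac18\ell(w)-o(\theta_k)\le J_1(w)\le j_kc_*+o(1).
\]
\end{proposition}

We keep these hypotheses and the notation \eqref{notation} throughout the section. All constants are independent of $k$. By Lemma \ref{basic},
\begin{equation}\label{bounds}
\sigma\le Ck^{1-N},\qquad\int_\Omega\chi u_+^{2^*}\le Ck .
\end{equation}
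Put $W=Gf$. The functions $R'(x,w)\ge0$ are uniformly bounded and tend to zero in $L^1$. Hence $0\le W-w\to0$ in $C^1(\overline\Omega)$. With $\psi_j=j\psi+W-w$ we thus have
\[
LW=f,\qquad u_j=W-\psi_j,\qquad\psi_j\asymp d,\qquad|\nabla\psi_j|\le C .
\]

Given a centre $x_0$, let $\D=(x-x_0)\cdot\nabla+\frac{N-2}2$. In $\Lambda$,
\begin{equation}\label{poho}
f\nabla W=\nabla F+\sum_jf_j\nabla\psi_j,\qquad
f\,\D W=\operatorname{div}\bigl((x-x_0)F\bigr)+\sum_jf_j\D\psi_j .
\end{equation}
For any ball $B\subset\Omega$,
\begin{equation}\label{self}
\Bigl|\int_Bf\,\D\bigl(\Gamma*(f1_B)\bigr)\Bigr|\le C|\lambda|\int_B\int_Bf(x)f(y)|x-y|^{2-N+\gamma}.
\end{equation}
Indeed, after symmetrization in $x$ and $y$ the kernel on the left is $\frac12(s\Gamma'(s)+(N-2)\Gamma(s))$ with $s=|x-y|$. It vanishes for $\Gamma_0$, and \eqref{gamma} applies.

\begin{lemma}\label{shell}
Fix $x_0\in\overline\Omega$ and $r_0>0$. For large $k$ there are $\delta\asymp1/k$ and $r\in[r_0,2r_0]$ such that, with $\omega(y)=\delta+\bigl||y-x_0|-r\bigr|$,
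\[
\int_\Omega d\,f\,\omega^{1-N}\le C\delta,\qquad W\le C\delta\ \text{ in the shell }\Sigma=\{\omega\le2\delta\}.
\]
\end{lemma}

\begin{proof}
Average over $r\in[r_0,2r_0]$. The mean of $\int d\,f\omega^{1-N}$ is at most $C\sigma\delta^{2-N}$, and the mean of $\int_{\{\omega\le3\delta\}}\chi u_+^{2^*}$ is at most $Ck\delta$. Take $\delta=c/k$ with a small fixed $c$. We can then choose $r$ so that the first assertion holds and $V=\chi u_+^{p-1}$ is as small as we wish in $L^{N/2}(\{\omega\le3\delta\})$.

Let $x\in\Sigma$. By \eqref{Lq}, the mean of $W$ over $B_\delta(x)$ is at most $C\int d\,f\omega^{1-N}\le C\delta$. The zero extension of $W$ satisfies $-\Delta W\le(V+|\lambda|)W$. As $V$ is small in $L^{N/2}$, the Brezis--Kato estimate bounds the $L^{2\cdot2^*}$ mean of $W$ over $B_{\delta/2}(x)$ by $C\delta$. Since $V\le W^{p-1}$, the $L^N$ mean of $V$ is bounded there. Moser's estimate now gives $W(x)\le C\delta$.
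\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{main}(i)]
Fix $0<d_0<d_1$. We can cover $\{d_0\le d\le d_1\}$ by finitely many balls $B_{r_0}(x_0)$, independent of $k$, such that $B_{3r_0}(x_0)\Subset\Omega$ and
\[
\D\psi_j\ge c>0\ \text{ in }B_{2r_0}(x_0),\qquad(x-x_0)\cdot\nabla d\ge0\ \text{ on }B_{2r_0}(x_0)\cap\{d=d_1\}.
\]
To cover a point $\bar x$ with $d(\bar x)=d_1$, take $r_0$ small and $x_0=\bar x-\frac{r_0}2\nabla d(\bar x)$.

Apply Lemma \ref{shell} and put $B=B_r(x_0)$. In $\Sigma$ we have $W\le C\delta<\psi_1$, so $f=0$ there. Integrate \eqref{poho} over $B\cap\Lambda$. The boundary term on $\{d=d_1\}$ is nonnegative, and so
\begin{equation}\label{wall}
\int_Bf\,\D W\ge c\int_Bf .
\end{equation}

On the other hand, \eqref{green}, \eqref{H} and the vanishing of $f$ in $\Sigma$ give
\[
\|W-\Gamma*(f1_B)\|_{C^1(B)}\le C\sigma+C\int d\,f\omega^{1-N}\to0 .
\]
If $\lambda\ne0$, then $N\le5$. Splitting at $|x-y|=k^{-2}$ and using H\"older's inequality and \eqref{bounds}, we find
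\[
\sup_{x\in B}\int_Bf(y)|x-y|^{2-N+\gamma}\,dy\le Ck^{\frac{N+2}{2N}+N-2-2\gamma}+C\sigma\bigl(1+k^{2(N-2-\gamma)}\bigr)\to0 .
\]
By \eqref{self}, the left side of \eqref{wall} is $o(1)\int_Bf$. Hence $f=0$ in $B$ for large $k$.

Thus $f=0$ in $\{d\ge d_0\}$ for large $k$. Since $d_0$ is arbitrary and $\sigma\to0$, \eqref{green} shows that $W\to0$ in $C^1_{\rm loc}(\Omega)$. The same is true of $w$.
\end{proof}

We may now omit $\chi$, so that $\frac34u_+^p\le f\le u_+^p$ in $\Omega$. Where $u(x)>0$, put $\mu(x)=u(x)^{-2/(N-2)}$; the corresponding $m$ is $1/u(x)$. We call $x$ a \emph{peak} if
\[
\mu(x)\le\tfrac12d(x)\quad\text{and}\quad u\le2^{\frac{N-2}2}u(x)\ \text{ in }B_{\mu(x)}(x).
\]
For peaks $x,x',x_i$ we write $\mu,\mu',\mu_i$, and similarly for $m$. The definition gives
\begin{equation}\label{two}
\mu'\le|x-x'|+2\mu .
\end{equation}
By the gradient estimate for $W$, we have $u\ge u(x)/2$ in $B_{c\mu}(x)$. Hence
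\begin{equation}\label{mass}
\int_{B_{\mu/4}(x)}f\ge cm,\qquad\int_{B_{\mu/4}(x)}u_+^{2^*}\ge c .
\end{equation}

We use the doubling argument of \cite{pqs}. Start from a point $y$ with $\mu(y)\le d(y)/4$. If it is not a peak, pass to a point of $B_{\mu(y)}(y)$ where $\mu$ is less than half as large, and repeat. Since $u$ is bounded, we arrive at
\begin{equation}\label{doubling}
\text{a peak $x$ with }|x-y|\le2\mu(y)\text{ and }u(x)\ge u(y).
\end{equation}
Let $D(y)$ be the distance from $y$ to the union of $\partial\Omega$ and the set of peaks. By \eqref{doubling}, $u_+^{p-1}\le16D^{-2}$. Harnack's inequality and the maximum principle then give, if $D(y)>0$,
\begin{equation}\label{harnack}
W\asymp W(y)\ \text{ in }B_{D(y)/2}(y),\qquad W\ge cW(y)D(y)^{N-2}G(\cdot,y)\ \text{ outside this ball}.
\end{equation}
Put $\beta=|\partial_\nu W|=\int_\Omega P(y,\cdot)f(y)\,dy$ on $\partial\Omega$. It follows from \eqref{green} and \eqref{harnack} that
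\begin{equation}\label{hopf}
W(y)\le Cd(y)\beta(\xi)\quad\text{if }D(y)\ge d(y)/8,\ \xi\in\partial\Omega,\ |\xi-y|\le2d(y).
\end{equation}

For a peak $x$ define
\[
\Psi_x=d(x)+md(x)^{2-N},\qquad I_x=m\Psi_x,\qquad T_x(r)=\int_{\Omega\setminus B_r(x)}G(x,y)f(y)\,dy .
\]

\begin{lemma}\label{bdry}
We have $\int_{\partial\Omega}\beta^2\le Ck^{2-N}$. If $x_i$ are peaks and the balls $B_{\mu_i/4}(x_i)$ are disjoint, then
\begin{equation}\label{sumI}
\sum_iI_{x_i}\le Ck^{1-N+\frac1{N+1}} .
\end{equation}
\end{lemma}

\begin{proof}
Put $M=\int_\Omega f$. We first show that
\begin{equation}\label{rellich}
|\beta|_2^2\le CM .
\end{equation}
Let $x_0\in\partial\Omega$ and $e=\nu(x_0)$. Choose $r_0$ so that $e\cdot\nu\ge\frac12$ on $\partial\Omega\cap B_{3r_0}(x_0)$, and apply Lemma \ref{shell}. Take a cut-off function $\zeta$ with $\zeta=1$ in $B_r(x_0)$, $\zeta=0$ outside $B_{r+\delta/2}(x_0)$ and $|\nabla\zeta|\le C/\delta$. Put $W'=G(\zeta f)$ and $W''=W-W'$.

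In $\Sigma$ we have $f\le C$ and $F\le C\delta f$. So \eqref{poho} gives $|\int\zeta f\partial_eW|\le CM$. On the support of $\zeta$, \eqref{green} gives
\[
|\nabla W''|\le C+C\int d\,f\omega^{-N}\le C .
\]
By Rellich's identity,
\[
\frac12\int_{\partial\Omega}|\partial_\nu W'|^2\,e\cdot\nu=-\int_\Omega\zeta f\,\partial_eW'\le CM .
\]
Moreover $|\partial_\nu W'|\le C\sigma$ outside $B_{3r_0}(x_0)$, and $|\partial_\nu W''|\le C\sigma$ in $B_{r_0/2}(x_0)$. As $\sigma^2\le CM$, a finite covering of $\partial\Omega$ gives \eqref{rellich}.

To estimate $M$, we divide $\Omega$ into three sets. The set $\{d>1/k\}$ contributes at most $k\sigma$.

On the set $\{d\le1/k,\ D\ge d/8\}$, averaging \eqref{hopf} in $\xi$ gives $W\le C\varepsilon d^{-(N-2)/2}$, where $\varepsilon=k^{-1/2}|\beta|_2$. Here $\varepsilon\to0$, because $M\le Ck^{(N+2)/(2N)}$ by \eqref{bounds}. Integrating along normals and using \eqref{hopf} again, we bound the contribution of this set by
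\[
C\int_{\partial\Omega}\int_0^\infty\min\bigl\{s\beta(\xi),\varepsilon s^{-\frac{N-2}2}\bigr\}^p\,ds\,d\xi\le C\varepsilon^{p-1}\int_{\partial\Omega}\beta=o(M).
\]

Each remaining point is within $1/k$ of a peak with $d\le2/k$. By \eqref{bounds} and \eqref{mass}, these points are covered by $Ck$ balls of radius $C/k$. So there is a set $E\subset\partial\Omega$ of measure at most $Ck^{2-N}$ such that $\int_EP(y,\cdot)\ge c$ for all of them. Their contribution is at most $C\int_E\beta\le C(k^{2-N}M)^{1/2}$.

Altogether $M\le Ck^{2-N}$, and the first assertion follows. By \eqref{mass}, we have $\sum d(x_i)m_i\le C\sigma$ and $\beta\ge c\sum m_iP(x_i,\cdot)$. The latter gives $\sum m_i^2d(x_i)^{1-N}\le C|\beta|_2^2$. Separating the peaks with $d(x_i)\le s$ from the others, we obtain
\[
\sum m_i^2d(x_i)^{2-N}\le Csk^{2-N}+Cs^{-N}\sigma^2 .
\]
The choice $s=k^{-N/(N+1)}$ proves \eqref{sumI}.
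\end{proof}

In particular, $I_x\to0$ uniformly over all peaks. Put
\[
\bar r_x=(m/\Psi_x)^{\frac1{N-2}}\le d(x),\qquad\text{so that}\qquad(\mu/\bar r_x)^{N-2}=I_x\to0 .
\]

\begin{lemma}\label{cell}
Let $x=x_k$ be peaks, and let $r=r_k\le\bar r_x/16$ satisfy $r/\mu\to\infty$. Suppose that
\begin{equation}\label{decay}
W(y)\le C_1m(\mu+|y-x|)^{2-N}\quad\text{for }|y-x|\le2r .
\end{equation}
Put $\varepsilon=(\mu/r)^{N-1}+|\lambda|\mu^\gamma$. Then for large $k$, with constants depending on $C_1$,
\[
mT_x(r)\le C(I_x+\varepsilon),\qquad\Bigl|\frac{2^*}N\int_{B_r(x)}F-c_*\Bigr|\le C\varepsilon .
\]
\end{lemma}

\begin{proof}
Take $x$ as the origin and put $B=B_r(0)$. Write $W=V+V_1+\eta$, where
\[
V=\Gamma_0*(f1_B),\qquad V_1=(\Gamma-\Gamma_0)*(f1_B).
\]
By \eqref{mass}, \eqref{decay} and \eqref{gamma}, we have $\int_Bf\asymp m$, $\int_B|y|f\le Cm\mu$, and
\[
V\asymp m(\mu+|y|)^{2-N}\ \text{ in }\R^N,\qquad|V_1|\le C|\lambda|(\mu+|y|)^\gamma V\ \text{ in }B_{2r}.
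\]
Since $L\eta=f1_{\Omega\setminus B}$, elliptic estimates in $B_{2r}$ give the bounds for $\eta$ in
\begin{equation}\label{eta}
|\eta|+r|\nabla\eta|+\psi_j+r|\nabla\psi_j|\le Cmr^{2-N}\quad\text{in }B .
\end{equation}
The bounds for $\psi_j$ hold because $r\le d(x)\le\Psi_x\le mr^{2-N}$.

Integrate the second identity of \eqref{poho} over $B$. The boundary term is $O((\mu/r)^N)$. The right side of \eqref{self} and $\int_Bf|V_1|$ are $O(|\lambda|\mu^\gamma)$. By \eqref{eta}, the terms containing $y\cdot\nabla\eta$ and $y\cdot\nabla\psi_j$ are $O((\mu/r)^{N-1})$. Hence, with $\zeta_j=u_j-V=V_1+\eta-\psi_j$,
\begin{equation}\label{balance}
\sum_j\int_Bf_j\zeta_j=O(\varepsilon).
\end{equation}
Using \eqref{eta} again, we get $m|\eta(0)|\le C(d(x)m+\varepsilon)$. By \eqref{H}, $\eta(0)=T_x(r)+O(md(x)^{2-N})$. This proves the first estimate.

Since $\gamma/2\le(N-1)/2\le N-2$, the bounds above imply that, in $B$,
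\[
|\zeta_j|\le CV,\qquad|\zeta_j|\le C\varepsilon^{1/2}(1+|y|/\mu)^{\frac{N-1}2}V .
\]
Also $|f-V^p|\le CV^{p-1}\sum_j|\zeta_j|$ in $B$, and $\int_{\R^N\setminus B}V^{2^*}\le C(\mu/r)^N$. Integration gives
\begin{equation}\label{second}
\int_BV^{p-1}\zeta_j^2\le C\varepsilon,\qquad|f1_B-V^p|^2_{2N/(N+2)}\le C\varepsilon .
\end{equation}
Now use $\int|\nabla V|^2=\int_BfV$ and the expansion
\[
V^{2^*}=(u_j)_+^{2^*}-2^*(u_j)_+^p\zeta_j+O(V^{p-1}\zeta_j^2).
\]
By \eqref{balance} and \eqref{second}, both $\int|\nabla V|^2$ and $\int V^{2^*}$ equal $2^*\int_BF+O(\varepsilon)$.

Finally, the functions $mW(\mu\,\cdot)$ are bounded and tend to $1$ at the origin. Along subsequences they converge locally uniformly to a bubble $U$. By \eqref{decay}, the rescalings of $f1_B$ converge to $U^p$ in $L^{2N/(N+2)}$, so those of $V$ converge to $U$ in $D^{1,2}$. Thus \eqref{loj} applies, and with \eqref{second} it gives the second estimate.
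\end{proof}

\begin{lemma}\label{simple}
There are $C_1,C_2>0$ and $\kappa\in(0,\frac1{16})$ such that, for large $k$, every peak $x$ satisfies \eqref{decay} with $r=r_x:=\kappa\bar r_x$, and $T_x(r_x)\le C_2\Psi_x$.
\end{lemma}

\begin{proof}
We choose $C_1$ large, then $C_2$ large, then $\kappa$ small. In this proof $c$ and $C$ depend on none of them. Suppose that along a subsequence the conclusion fails at some peak. Since $u$ is bounded for each $k$, we can choose such a peak $x$ so that the conclusion holds at all peaks $x'$ with $u(x')\ge2u(x)$.

\emph{Step 1.} Let $x'\in B_{4r_x}(x)$ be a peak with $u(x')\ge2u(x)$. Then $\Psi_{x'}\le C\Psi_x$, and by \eqref{mass} and \eqref{green},
\[
cm\le\int_{B_{\mu/4}(x)}f\le\int_{B_{r_{x'}}(x')}f+Cr_x^{N-2}T_{x'}(r_{x'})\le CC_1^pm'+CC_2\kappa^{N-2}m .
\]
For small $\kappa$ we conclude that
\begin{equation}\label{compar}
m'\ge cC_1^{-p}m\quad\text{for every peak }x'\in B_{4r_x}(x).
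\end{equation}

By \eqref{doubling}, $mu$ is then bounded above in $B_{3r_x}(x)$. As $r_x/\mu\to\infty$, a subsequence of $mW(x+\mu\,\cdot)$ converges locally uniformly to a bubble $U$, with $U(0)=1$ and $U\le2^{(N-2)/2}$ in $B_1$. The parameters of such bubbles form a compact set. So $U(y)\le C(1+|y|)^{2-N}$.

\emph{Step 2.} Let $r\le r_x$ be the largest radius for which \eqref{decay} holds. If $C_1$ is large, Step 1 shows that $r/\mu\to\infty$. By dominated convergence,
\[
\int_{B_r(x)}f=(1+o(1))\,m\int U^p\le Cm .
\]
By \eqref{amgm}, $|\lambda|\mu^\gamma\le CI_x$. So Lemma \ref{cell} gives, for a suitable $C_2=C_2(C_1)$,
\[
T_x(r)\le\tfrac12C_2\Psi_x+o(1)\,mr^{2-N}.
\]
If $r=r_x$, the conclusion holds at $x$, contrary to our choice. Hence $r<r_x$, and
\[
T_x(r)\le C_2\kappa^{N-2}mr^{2-N}.
\]

Suppose that $x'$ is a peak with $\frac32r\le|x'-x|\le3r$. By \eqref{two}, $B_{\mu'/4}(x')\subset B_{4r}(x)\setminus B_r(x)$. Hence $cm'\le Cr^{N-2}T_x(r)\le CC_2\kappa^{N-2}m$, which contradicts \eqref{compar} for small $\kappa$.

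Therefore $D(y)\ge r/2$ when $|y-x|=2r$. For these $y$, \eqref{harnack} and \eqref{green} give
\[
W(y)\le Cr^{-N}\int_{B_{3r}(x)}W\le Cr^{2-N}\int_{B_r(x)}f+CT_x(r)\le Cmr^{2-N}.
\]
If $C_1$ is large, \eqref{decay} is thus strict on this sphere. This contradicts the maximality of $r$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{main}(ii)]
Choose a maximal family of peaks $x_1,\dots,x_{j_k}$ such that the balls $B_i=B_{r_{x_i}}(x_i)$ are disjoint. It is finite by \eqref{mass}, and it may be empty. Lemma \ref{cell} applies to every sequence of peaks, so its estimates are uniform. With \eqref{amgm} they give
\[
\Bigl|\frac{2^*}N\sum_i\int_{B_i}F-j_kc_*\Bigr|\le C\sum_i\Bigl(I_{x_i}^{\frac{N-1}{N-2}}+|\lambda|I_{x_i}^{\gamma/\gamma_N}\Bigr).
\]
By \eqref{sumI}, $\sum I_{x_i}\le C\theta_k^{\,\alpha}$ with $\alpha=1-\frac1{N^2-1}$. We have $\alpha\frac{N-1}{N-2}>1$. For $N\le5$ we also have $\alpha\gamma/\gamma_N>1$; the smallest value is $1.012$, at $N=5$. Hence
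\begin{equation}\label{inside}
\frac{2^*}N\sum_i\int_{B_i}F=j_kc_*+o(\theta_k).
\end{equation}

We claim that
\begin{equation}\label{outside}
\int_{\Omega\setminus\bigcup B_i}u_+^{2^*}\to0 .
\end{equation}
Let $x,x'$ be peaks with $|x-x'|\le2r_x$. By \eqref{decay}, $\mu'\ge c(\mu+|x-x'|)^2/\mu$. With \eqref{two}, this gives $|x-x'|\le C\mu$ and $\mu'\asymp\mu$. By maximality, every peak is therefore within $C\mu_i=o(r_{x_i})$ of some $x_i$.

Let $y\notin\bigcup B_i$ with $u(y)>0$, so that $y\in\Lambda$. Suppose first that $D(y)\ge d(y)/8$. By \eqref{hopf}, $u(y)^{2^*}\le CD(y)^{-2}W(y)^2\le C\beta(\xi)^2$, where $\xi$ is the projection of $y$ on $\partial\Omega$. These points contribute at most $C|\beta|_2^2\to0$.

Otherwise there is $i$ with $D(y)\le|y-x_i|\le2D(y)<d(y)/4$. Evaluate the second inequality of \eqref{harnack} at the point of $\partial B_i$ farthest from $y$, and use \eqref{decay}. This gives $W(y)\le C\Psi_{x_i}$. So either $u(y)\le Cd(y)$, or $u(y)\le Cm_id(x_i)^{2-N}$; in both cases $|y-x_i|\le d(x_i)$. These points contribute at most $C\sigma+C\sum I_{x_i}^{N/(N-2)}\to0$. This proves \eqref{outside}.

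We now insert \eqref{inside} and \eqref{outside} in \eqref{nehari}, and recall that $J_1=J^\tau-\tau\ell$. The upper bound in (ii) follows at once. By convexity, $\ell(w)\le\int\chi u_+^p\psi$. Since $F\ge0$, we also obtain
\[
J_1(w)\ge j_kc_*+\Bigl(\frac{1-\tau}2-\tau\Bigr)\ell(w)-o(\theta_k)\ge j_kc_*+\frac18\ell(w)-o(\theta_k).\qedhere
\]
\end{proof}

\section{Multiplicity of solutions to $(P_t)$}

\begin{proposition}\label{exist}
If $k=2^n$ is large, then $J_1$ has a critical point $w\ne0$ with $J_1(w)\le kc_*+\theta_k$ and $\ell(w)\le15\theta_k$.
\end{proposition}

The proof uses two lemmas. The first is a deformation which stays in the region where $\ell$ is small.

\begin{lemma}\label{deform}
Let $k$ be large, and suppose that $J_1$ has no critical point as in Proposition \ref{exist}. Then for every $\eta\in(0,\theta_k)$ there is a continuous map
\[
\mathcal R:\{J_2\le kc_*+\theta_k\}\to\{J_1\le kc_*+\eta\}
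\]
such that $\mathcal Rw=w$ whenever $J_1(w)\le kc_*+\eta$.
\end{lemma}

\begin{proof}
Let $K=\{kc_*+\eta\le J_1\le kc_*+\theta_k,\ \ell\le15\theta_k\}$. We claim that, for some $b>0$,
\begin{align*}
&\|J_1'(w)\|\ge2b&&\text{if }w\in K,\\
&\|(J^\tau)'(w)\|\ge2b&&\text{if }w\in K,\ \ell(w)\ge10\theta_k,\ 0\le\tau\le\tfrac14 .
\end{align*}
If the first bound failed, Lemma \ref{PS} would give a critical point of the excluded kind. It would be nonzero, because the level is not a multiple of $c_*$.

If the second bound failed, we would get a critical point $w$ of some $J^\tau$ with $10\theta_k\le\ell(w)\le15\theta_k$ and $J_1(w)\in[jc_*,jc_*+\theta_k]$ for an integer $j\le k$. For large $k$, this is impossible by Proposition \ref{main}(ii).

At a point of $K$ with $\ell\ge10\theta_k$, take the element of least norm in the segment $\{\nabla J^\tau(w):0\le\tau\le\frac14\}$ and normalize it. Its scalar product with every element of the segment is at least $2b$. At the other points of $K$, normalize $\nabla J_1(w)$. A partition of unity gives a locally Lipschitz field $X$ near $K$, with $\|X\|\le1$, such that
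\[
\langle J_1',X\rangle\ge b\ \text{ in }K,\qquad\langle J_1'+\tfrac14\ell',X\rangle\ge b\ \text{ in }K\cap\{\ell\ge10\theta_k\}.
\]

Suppose that $J_2(w)\le kc_*+\theta_k$ and $J_1(w)\ge kc_*+\eta$. Then $w\in K$ and $\ell(w)\le\theta_k$. Follow the flow of $-X$ from $w$. While $\ell\ge10\theta_k$, the increase of $\ell$ is at most four times the decrease of $J_1$. So $\ell\le14\theta_k$, and the trajectory stays in $K$ until it reaches $\{J_1=kc_*+\eta\}$. It does so transversally, within time $\theta_k/b$. We let $\mathcal Rw$ be the point reached.
\end{proof}

We now fix $k=2^n$; constants may depend on $k$ from here on. Inside an $(N-1)$-simplex of $\partial\Omega$, choose affine coordinates $y\in\R^{N-1}$ which cover the unit ball and in which the fibres of $\pi$ are the lines parallel to the last axis $e_{N-1}$. For $x$ near $\partial\Omega$, let $y(x)$ be the coordinate of its projection, when this lies in the chart.

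Consider the binary tree whose leaves are the words $i\in\{\pm1\}^n$. It has $k-1$ inner vertices $v$, namely the words of length less than $n$. For $z=(z_v)\in\mathcal Z=(S^{N-2})^{k-1}$, put
\[
y_i(z)=\sum_{l=1}^n4^{-l}\,i_l\,z_{(i_1,\dots,i_{l-1})} .
\]
These $k$ points are at mutual distance at least $8r$, where $r=4^{-n}/8$.

Exchanging the two subtrees below $v$ and replacing $z_v$ by $-z_v$ only permutes the points $y_i(z)$. These operations define an action on $\mathcal Z$ of the automorphism group $\mathfrak G$ of the tree, which has order $2^{k-1}$. The action is free because the points are distinct.

Fix a smooth function $0\le\zeta\le1$ on $\R^{N-1}$, equal to $1$ in $B_r$ and supported in $B_{2r}$. For $w\in H_0^1(\Omega)$, let $\mathfrak m_w$ be the measure $\chi(w-\psi)_+^{2^*}dx$. We define local masses, local barycenters and a dispersion by
\begin{gather*}
M_i(w,z)=\int\zeta(y-y_i(z))\,d\mathfrak m_w,\qquad
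b_i(w,z)=\int\zeta(y-y_i(z))\,(y-y_i(z))\,d\mathfrak m_w,\\
Y(w,z)=\int\min\bigl\{r,\min_i|y-y_i(z)|\bigr\}\,d\mathfrak m_w .
\end{gather*}
Outside the chart, the first two integrands are $0$ and the last is $r$.

\begin{lemma}\label{lower}
There is $\delta>0$ such that, if $M_i(w,z)=S^{N/2}$ and $b_i(w,z)=0$ for all $i$, and $Y(w,z)\le\delta$, then
\[
J_1(w)\ge kc_*+Y(w,z)^{N+1}>kc_* .
\]
\end{lemma}

\begin{proof}
We have $Y>0$, because $\mathfrak m_w$ is nonzero and absolutely continuous. Suppose that the lemma is false. Then there is a sequence $(w,z)$, whose index we omit, which satisfies the constraints and has $Y\to0$ and $J_1(w)<kc_*+Y^{N+1}$. It follows that $\mathfrak m_w(\Omega)\to kS^{N/2}$ and $\limsup\|w\|^2\le kS^{N/2}$.

Along a subsequence, $z$ converges, $w\rightharpoonup\bar w$, and $\mathfrak m_w$ converges to a measure carried by $k$ normal segments, with mass $S^{N/2}$ on each. By the concentration compactness principle \cite{l}, this singular measure is purely atomic, and its masses $\alpha_l$ satisfy
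\[
\|\bar w\|^2+S\sum_l\alpha_l^{2/2^*}\le kS^{N/2}.
\]
By strict concavity, $\bar w=0$ and there is exactly one atom $x_i$ on each segment.

Fix a small $\varrho>0$ and put $B_i=\Omega\cap B_\varrho(x_i)$. Let $w_i$ be the orthogonal projection of $w$, for the norm $\|\cdot\|$, on $H_0^1(\Omega\cap B_{2\varrho}(x_i))$. Put $w_0=w-\sum_iw_i$. Then
\[
\|w\|^2=\|w_0\|^2+\sum_i\|w_i\|^2,
\]
and all these functions tend weakly to zero. Since $Lw_0=0$ in $\Omega\cap B_{2\varrho}(x_i)$, elliptic estimates give $|w_0|\le\psi/2$ in $B_i$. Therefore
\begin{equation}\label{shift}
w-\psi\le w_i-\psi/2\quad\text{in }B_i .
\end{equation}

In particular $|(w_i)_+|_{2^*}^{2^*}\ge S^{N/2}-o(1)$. So $w_0\to0$, and each $w_i$ is an extremal sequence for the Sobolev inequality. Choose $\alpha_i$ and $U_i=U_{a_i,\mu_i}$ so that $e_i=|\nabla(w_i-\alpha_iU_i)|_2$ is at most twice its infimum. By \eqref{BE}, we have $e_i\to0$, $\alpha_i\to1$, $a_i\to x_i$ and $\mu_i\to0$.

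Since $w_i=0$ outside $\Omega$, we have $|U_i|_{L^{2^*}(\R^N\setminus\Omega)}\le Ce_i$. Hence $a_i\in\Omega$, $\mu_i/d(a_i)\to0$, and
\begin{equation}\label{ext}
m_i^2d(a_i)^{2-N}\le Ce_i^2 .
\end{equation}
Put $E=\|w_0\|^2+\sum_ie_i^2$. By \eqref{ext}, $|w_i|_{L^{2^*}(\Omega\setminus B_i)}\le C(m_i+e_i)\le Ce_i$. Thus
\[
\varepsilon:=\mathfrak m_w\Bigl(\Omega\setminus\bigcup B_i\Bigr)\le CE^{2^*/2}=o(E).
\]

The function $\chi(w-\psi)_+1_{B_i}$ lies between $0$ and $(w_i)_+$, and its $L^{2^*}$ norm has the same limit as that of $(w_i)_+$. So it differs from $U_i$ by $o(1)$ in $L^{2^*}$. Restricting to $B_{\mu_i}(a_i)$, we find $\int_{B_i}\chi\psi(w-\psi)_+^p\ge cd(a_i)m_i$. By \eqref{shift} and the constraint on $M_i$,
\[
|w_i|_{2^*}^{2^*}\ge S^{N/2}-\varepsilon+cd(a_i)m_i,\qquad\mathfrak m_w(\Omega)\le kS^{N/2}+\varepsilon .
\]
Together with \eqref{BE} and $R\ge0$, this gives
\[
J_1(w)\ge kc_*+c_0E+c\sum_id(a_i)m_i-C\varepsilon-\frac\lambda2\sum_i|w_i|_2^2,
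\]
where $c_0>0$ depends only on $N$.

If $\lambda\neq0$, then $N\le5$ and $\int_\Omega U_i^2=o(\mu_i^{\gamma_N})$. By \eqref{amgm} and \eqref{ext},
\[
|w_i|_2^2\le C(N)\varrho^2e_i^2+o\bigl(d(a_i)m_i+e_i^2\bigr).
\]
So for small $\varrho$ we have $J_1(w)\ge kc_*+cE$ in all cases.

It remains to compare $E$ with $Y$. By \eqref{shift}, $\int_{B_i}|x-a_i|\,d\mathfrak m_w\le C(\mu_i+e_i)$. The constraint $b_i=0$ then gives $|y(a_i)-y_i(z)|\le C(\mu_i+e_i+\varepsilon)$. Using \eqref{ext},
\[
Y\le C\sum_i(\mu_i+e_i)+C\varepsilon\le CE^{1/N}.
\]
Hence $J_1(w)\ge kc_*+cY^N$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{exist}]
Suppose that there is no such critical point. Take $\delta$ from Lemma \ref{lower}, and take $\mathcal R$ from Lemma \ref{deform} with $\eta<\min\{\delta^{N+1},\theta_k\}$. On
\[
\mathcal P=(\partial\Omega)^k\times[0,s_*]^k\times\mathcal Z
\]
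define, for $0<\mu\le\mu_k$ and with $\tilde w=\mathcal Rw_{\xi,s,\mu}$,
\[
\Theta_\mu(\xi,s,z)=\Bigl(\bigl(\pi(\xi_j)-\tfrac1k\textstyle\sum_l\pi(\xi_l)\bigr)_j,\ \bigl(M_i(\tilde w,z)-S^{N/2},\,b_i(\tilde w,z)\bigr)_i\Bigr).
\]
The components of the first block have sum zero. So $\Theta_\mu$ takes values in a vector space of dimension $(N-2)(k-1)+Nk=\dim\mathcal P$.

The symmetric group $\mathfrak S_k$ permutes the pairs $(\xi_j,s_j)$ and the components of the first block. The group $\mathfrak G$ acts on $z$ and permutes the components of the second block. The map $\Theta_\mu$ is equivariant for both actions.

Let $\mathcal P_0\subset\mathcal P$ be the set where the $\xi_j$ are distinct and $0<s_j<s_*$ for all $j$. The product of the two groups acts freely on $\mathcal P_0$. Hence $\Theta_\mu$ defines a section of a vector bundle over the quotient manifold, with rank equal to the dimension of the base. We shall compute its mod $2$ degree in two ways.

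Fix a small $\mu_0>0$ and consider the compact invariant set
\[
\mathcal K=\bigl\{(\xi,s,z,\mu)\in\mathcal P\times[\mu_0,\mu_k]:\ \Theta_\mu(\xi,s,z)=0,\ Y(\tilde w,z)\le\delta\bigr\}.
\]
At a point of $\mathcal K$, Lemma \ref{lower} gives
\[
kc_*<kc_*+Y(\tilde w,z)^{N+1}\le J_1(\tilde w)\le kc_*+\eta .
\]
Thus $Y(\tilde w,z)<\delta$. Also $J_2(w_{\xi,s,\mu})>kc_*$, since otherwise $\tilde w=w_{\xi,s,\mu}$ and $J_1(\tilde w)\le kc_*$. By Lemma \ref{upper}(ii) and (iii), $(\xi,s,z)\in\mathcal P_0$ and $\mu<\mu_k$.

So $\mathcal K$ is the whole zero set in the relatively open subset $\{Y(\tilde w,z)<\delta\}$ of $\mathcal P_0\times[\mu_0,\mu_k]$. By homotopy invariance, the degree of the section in $\{Y<\delta\}$ does not depend on $\mu$. It is $0$, because there are no zeros at $\mu=\mu_k$.

We now compute the degree for small $\mu$. By Lemma \ref{upper}(i), $\tilde w=w_{\xi,s,\mu}$. As $\mu\to0$, we have $|\phi_j-U_{a_j,\mu}|_{2^*}\to0$ uniformly. At a zero of $\Theta_\mu$, each of the $k$ disjoint discs $\overline B_{3r}(y_i(z))$ must therefore contain one of the points $\xi_j$, and hence exactly one. After a permutation we call it $\xi_i$, and we identify it with its coordinate.

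On the compact set of such parameters, $\Theta_\mu$ converges uniformly to the map $\Theta_0$ obtained by replacing $\mathfrak m_{\tilde w}$ with $S^{N/2}\sum_is_i^{2^*}\delta_{a_i}$. The same holds for $Y$. The equation $\Theta_0=0$ is equivalent to
\[
s_i=1,\qquad\xi_i=y_i(z),\qquad\pi(y_i(z))\text{ is independent of }i .
\]

Let $z_v'$ and $y_i'$ denote the first $N-2$ coordinates of $z_v$ and $y_i$. The linear map $(z'_v)_v\mapsto(y_i')_i$ is an isomorphism onto the families with sum zero. Indeed, $z_v'$ is a multiple of the difference between the means of $y_i'$ over the two subtrees below $v$. So the last condition says that $z_v=\pm e_{N-1}$ for every $v$, and the corresponding zeros of $\Theta_0$ are nondegenerate.

These $2^{k-1}$ zeros form a single $\mathfrak G$-orbit. They lie in $\mathcal P_0$, and the limit of $Y$ vanishes at them. Hence the degree at a small $\mu_0$ equals $1$. This contradiction proves the proposition.
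\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t1} and \ref{t2}]
In both cases Lemma \ref{back} provides $\underline u=-\psi$. For large $k=2^n$, let $w_k\neq0$ be the critical point given by Proposition \ref{exist}. By Proposition \ref{main}(i), $w_k\to0$ in $C^1_{\rm loc}(\Omega)$, and $w_k<\psi$ outside $\Lambda$ for large $k$. Hence $w_k$ solves $(\hat P)$. So $u_n=w_k-\psi\ge\underline u$ solves $(P_t)$, and (ii) holds. Since $u_n\ne\underline u$ and $u_n\to\underline u$, a subsequence consists of distinct solutions.

Testing $(\hat P)$ with $w_k$ gives
\[
\|w_k\|^2\le\int_\Omega(u_n)_+^{p-1}w_k^2\le C\,|(u_n)_+|_{2^*}^{p-1}\,\|w_k\|^2 .
\]
Thus $|(u_n)_+|_{2^*}$ is bounded below by a positive constant independent of $n$. By (ii), the measure of $\{u_n>0\}$ tends to zero, and (i) follows.
\end{proof}

\end{document}
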